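\documentclass[a4paper,12pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,framed,hyperref}

\newcommand{\Int}{\mathrm{Int}}
\newcommand{\dgm}{\mathrm{dgm}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tQ}{\widetilde{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
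\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\title{Almost Every Multi-Parameter Persistence Module\\ Is Determined by Its Generalized Persistence Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-parameter persistence modules have no complete discrete invariant, and Escolar and Kim showed that distinct barcoding invariants with the same basis are incomparable. We prove that neither obstruction applies to a typical module. Fix a finite field and a number of parameters $d\geq 2$, and count isomorphism classes of modules on a fine grid by the size of a minimal presentation. We show that almost every module is determined by its generalized persistence diagram, among \emph{all} modules on the grid. The only ambiguity is an automorphism of the field, so over a prime field the module is determined up to isomorphism. It suffices to know the ranks over intervals with boundedly many corners, and there are polynomially many of these. For $d=2$, the interval Euler characteristic also determines almost every module, while the rank invariant does not. We also show that almost every module is indecomposable. As a result, barcoding invariants without negative multiplicities, such as the interval multiplicity and the zeroth interval Betti number, determine almost no module. Thus invariants that cannot be ordered by their kernels can lie at opposite extremes of typical discriminating power.
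\end{abstract}

\section{Introduction}\label{sec:intro}

A one-parameter persistence module can be recovered from its barcode. With two or more parameters the classification problem is wild, and Carlsson and Zomorodian showed that there is no complete discrete invariant \cite{CZ}. Much work in topological data analysis has therefore gone into incomplete substitutes for the barcode. These include the rank invariant \cite{CZ}, the generalized rank invariant and generalized persistence diagram \cite{KM,CKM}, compressed multiplicities \cite{AENY1}, signed barcodes \cite{BOO}, and invariants of interval resolutions \cite{AENY2,BBH}.

How much of a module do these invariants retain? The known completeness theorems concern special classes. The rank invariant separates rectangle decomposable modules from one another \cite{BLO}, and the generalized rank invariant does the same for interval decomposable modules \cite{KM,BOO,CKM}. Such modules are exceptional, both in the interleaving topology \cite{BS} and among the modules of large random point clouds \cite{AKS}.

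Escolar and Kim \cite{EK} compared invariants through their kernels on the split Grothendieck group. They proved that two distinct \emph{barcoding invariants} with the same basis are incomparable, and that a transfer isomorphism exchanges the failures of one for the failures of the other. They concluded that no such invariant has more generic discriminating power than another, and they called for probabilistic methods of comparison \cite[Section 5]{EK}.

We give such a comparison by counting the modules that an invariant determines. The model for our result is the theorem of Babai, Erd\H{o}s and Selkow that a simple invariant identifies almost every graph \cite{BES}. To our knowledge, no analogous result was known for an invariant of multi-parameter persistence.

\paragraph{Contributions}
Let $k$ be a finite field and let $d\geq2$. Consider the isomorphism classes of modules on the grid $\{1,\dots,L\}^d$ whose minimal presentations have $N$ generators and relations in total. ``Almost every'' refers to the uniform distribution on this finite set, as $N\to\infty$ and $L/N^2\to\infty$.
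\begin{enumerate}
\item\label{c:main} We prove that, for almost every $M$, any module with the generalized persistence diagram of $M$ is isomorphic to a twist of $M$ by an automorphism of $k$ (Theorem~\ref{thm:main}). Nothing is assumed about the second module. Twists always have the same diagram, so the ambiguity cannot be reduced.
\item\label{c:poly} The proof uses only the ranks over intervals with at most $K$ minimal and $K$ maximal elements, where $K$ depends only on $d$. Thus polynomially many ranks determine almost every module (Corollary~\ref{cor:poly}). This addresses, for typical modules, the trade-off between cost and discriminating power studied in \cite{CKM}.
\item\label{c:chi} For $d=2$, we prove that the interval Euler characteristic also determines almost every module (Theorem~\ref{thm:main}).
\item\label{c:brick} We prove that almost every module has endomorphism ring $k$ (Theorem~\ref{thm:brick}). Bauer and Scoccola asked how random modules decompose \cite{BS}; this gives the answer for the uniform distribution.
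\item\label{c:compare} For $d=2$, we determine the limiting proportion of modules determined by each of the four interval-barcoding invariants compared in \cite{EK}. It is $1$ for two of them and $0$ for the other two (Theorem~\ref{thm:ranking}). We also show that the rank invariant fails on a positive proportion of modules (Proposition~\ref{prop:rank}).
\end{enumerate}

Several tools are borrowed. Our count is in the spirit of the enumerations of $p$-groups and of posets \cite{Higman,KR}. The relation between generalized ranks and zigzag barcodes is developed in \cite{KM,DKM,KMoore}. Our local rigidity lemma adapts the classical reason why projective geometries are uniquely representable matroids \cite{Oxley}.

\paragraph{Organization}
Section~\ref{sec:background} fixes the setting. Section~\ref{sec:typical} describes a typical module and proves Contribution~\ref{c:brick}. Section~\ref{sec:reconstruction} proves Contributions~\ref{c:main} and~\ref{c:chi}. Section~\ref{sec:applications} derives Contributions~\ref{c:poly} and~\ref{c:compare}, and Section~\ref{sec:discussion} discusses the scope of the results.

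\section{Background}\label{sec:background}

We recall presentations in Section~\ref{sec:pres} and the invariants in Section~\ref{sec:inv}. Section~\ref{sec:ae} defines typical discriminating power.

\subsection{Presentations over a finite grid}\label{sec:pres}

Let $k=\mathbb F_q$, let $d\geq2$, and let $P=\{1,\dots,L\}^d$ with the product order. For $p\in P$, we write $p_t$ for its $t$-th coordinate, $p[t\leftarrow x]$ for the point with that coordinate replaced by $x$, and $p^\uparrow=\{p':p'\geq p\}$. The $t$-th unit vector is $1_t$.

A \emph{module} is a functor from $P$ to finite-dimensional $k$-vector spaces. An \emph{interval} is a nonempty connected convex subset $I\subseteq P$, and $k_I$ is its interval module. The indecomposable projectives are the $k_{p^\uparrow}$.

A \emph{presentation} of $M$ is a morphism $\bigoplus_e k_{e^\uparrow}\to\bigoplus_g k_{g^\uparrow}$ with cokernel $M$. The $g$ are its \emph{generators} and the $e$ its \emph{relations}. Minimal presentations are unique up to isomorphism. Every presentation is a direct sum of a minimal one and morphisms of the forms $Q\xrightarrow{1}Q$ and $Q\to0$. Every endomorphism of $M$ lifts to its presentations. The \emph{size} of $M$ is the number of generators plus the number of relations in a minimal presentation.

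A \emph{twist} of $M$ is obtained by applying one automorphism of $k$ to all entries of matrices representing $M$. Equivalently, it is a module admitting a natural semilinear bijection with $M$. Over a prime field, every twist of $M$ is isomorphic to $M$.

\subsection{Invariants}\label{sec:inv}

The \emph{rank} of $M$ over a connected subposet $I$ is the rank of $\lim M|_I\to\operatorname{colim}M|_I$. The \emph{generalized rank invariant} $\rk^\Int$ records these ranks over all intervals. We write $\rk^K$ for its restriction to intervals with at most $K$ minimal and at most $K$ maximal elements. Thus $\rk^1$ is the \emph{rank invariant}.

An \emph{interval-barcoding invariant} \cite{EK} assigns a $\mathbb Z$-linear combination of intervals to each isomorphism class, is additive on direct sums, and sends $k_I$ to $I$. We consider four:
\begin{itemize}[itemsep=0pt]
\item the \emph{generalized persistence diagram} $\dgm^\Int$, the M\"obius inversion of $\rk^\Int$;
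\item the \emph{interval Euler characteristic} $\chi^\Int$, the alternating sum of the terms of a minimal interval resolution;
\item the \emph{zeroth interval Betti number} $\beta_0^\Int$, which lists the summands of the zeroth term of that resolution;
\item the \emph{interval multiplicity} $\pi^\Int$, which lists the interval summands of the module.
\end{itemize}
None of these invariants changes under twists. A \emph{fence} is a finite poset whose Hasse diagram is a path with alternating orientations. We use three known facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The invariants $\dgm^\Int$ and $\rk^\Int$ determine each other, by M\"obius inversion \cite{KM}.
\item\label{F2} We have $\chi^\Int(M)=\chi^\Int(\tM)$ if and only if $\dim\Hom(k_I,M)=\dim\Hom(k_I,\tM)$ for all intervals $I$. See \cite[Theorem 4.22]{BBH} and \cite[Proposition 4.5]{AENY2}, combined in \cite[Section 2.6]{EK}.
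\item\label{F3} A representation of a fence is interval decomposable \cite{Gabriel}, and is determined up to isomorphism by its ranks over the connected subfences \cite{KM}.
\end{enumerate}

\subsection{Typical discriminating power}\label{sec:ae}

\begin{definition}
An invariant $f$ \emph{determines} $M$ if every module $\tM$ on $P$ with $f(\tM)=f(M)$ is isomorphic to a twist of $M$.
\end{definition}

\begin{definition}
Let $\cM(N,L)$ be the set of isomorphism classes of modules of size $N$ on $P$. A property holds for \emph{almost every module} if the proportion of $\cM(N,L)$ having it tends to $1$ whenever $N\to\infty$ and $L/N^2\to\infty$.
\end{definition}

\begin{framed}
\begin{convention}
The numbers $q$ and $d$ are fixed, and implied constants may depend on them. We assume that $N$ is sufficiently large, and we put
\[\delta=\lceil 10d\log_qN\rceil,\qquad R=\lceil\sqrt N\,\rceil .\]
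\end{convention}
\end{framed}

\section{The structure of a typical module}\label{sec:typical}

We show that the generators of a typical module nearly form an antichain, that the relations nearly form a second antichain above it, and that the presentation matrix may be treated as uniformly random. Section~\ref{sec:patterns} encodes presentations combinatorially, Section~\ref{sec:count} counts them, and Section~\ref{sec:placed} returns to modules.

\subsection{Patterns}\label{sec:patterns}

A \emph{type} $\tau$ consists of $n$ generators and $m=N-n$ relations, together with $d$ total orders on these $N$ elements, up to relabeling. We write $\leq$ for the intersection of the orders. We label the generators, and likewise the relations, by the first order.

A type is then described by $n$ and three further data. The tuples $\omega\in S_n^{d-1}$ and $\omega'\in S_m^{d-1}$ record the remaining orders on generators and on relations. The tuple $\lambda=(\lambda_1,\dots,\lambda_d)$ records how generators and relations are shuffled in each order. Here $\lambda_t$ is a partition whose size is the number of pairs in which a relation precedes a generator in order $t$. Let $|\lambda|$ be the largest of these $d$ sizes. The standard bound on the partition function shows that
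\begin{equation}\label{eq:partitions}
\#\{\lambda:|\lambda|\leq j\}=e^{O(\sqrt j)},\qquad\text{and hence}\qquad\sum_\lambda q^{-|\lambda|}=O(1).
\end{equation}

Let $\cp(\omega)$ be the number of comparable pairs of distinct generators. Let $\Lambda(\omega)$ be the algebra of $n\times n$ matrices $x$ with $x_{gg'}=0$ unless $g\leq g'$. These matrices are upper triangular. Define $\cp(\omega')$ and $\Lambda(\omega')$ in the same way. The space
\[\cA_\tau=\{A\in k^{n\times m}:A_{ge}=0\text{ unless }g\leq e\}\]
has codimension at least $|\lambda|$. It is acted on by $G_\tau=\Lambda(\omega)^\times\times\Lambda(\omega')^\times$, a group of order $(q-1)^Nq^{\cp(\omega)+\cp(\omega')}$.

\begin{definition}
A \emph{pattern} is a type $\tau$ together with a $G_\tau$-orbit in $\cA_\tau$. For $A\in k^{n\times m}$, put
\[\End A=\{(x,y)\in\Lambda(\omega)\times\Lambda(\omega'):xA=Ay\}.\]
We call $A$, or its pattern, a \emph{brick} if $\End A$ consists of the $q$ scalars.
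\end{definition}

Put $w_n=\sum_\omega q^{-\cp(\omega)}$. Deleting a given set $S$ of generators is a map $\omega\mapsto\omega\setminus S$ that is at most $n^{(d-1)|S|}$-to-one. Conversely, one can add a generator that is first in the first order and last in the others, and this creates no comparable pair. Hence
\begin{equation}\label{eq:delete}
w_{n-1}\leq w_n\leq n^{d-1}w_{n-1},\qquad\sum_\omega q^{-\cp(\omega\setminus S)}\leq n^{(d-1)|S|}w_n .
\end{equation}
Unless stated otherwise, probabilities refer to independent $\omega,\omega',A$, where $\omega$ has probability $q^{-\cp(\omega)}/w_n$, the same rule applies to $\omega'$, and $A$ is uniform in $k^{n\times m}$. For $d=2$, the law of $\omega$ is a Mallows distribution \cite{Mallows}.

\begin{lemma}\label{lem:random}
\begin{enumerate}[label=(\roman*)]
\item The probability that some generator is comparable to at least $j$ other generators is at most $n^dq^{-j}$. The analogous bound holds for relations.
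\item If $n,m\geq N/3$, then $\mathbb E(|\End A|-q)\leq e^{-\Omega(N)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $g$ is such a generator, then $\cp(\omega)\geq j+\cp(\omega\setminus\{g\})$. Apply \eqref{eq:delete} and sum over $g$.

(ii) A matrix of rank $r$ has an invertible $r\times r$ submatrix, and is determined by the corresponding rows and columns. Let $S$ be the set of their indices. For a matrix in $\Lambda(\omega)$, these rows and columns contain at most $2r+\cp(\omega)-\cp(\omega\setminus S)$ free entries. There are at most $n^{2r}$ choices of rows and columns. By \eqref{eq:delete}, the expected number of matrices of rank $r$ in $\Lambda(\omega)$ is at most $(qn^d)^{2r}$.

For a square matrix $x$, put $r(x)=\min_{\mu\in k}\rank(x-\mu)$. Fix $x$ and $y$, and reveal the columns $A_e$ in order. As $y$ is triangular, the equation $xA=Ay$ prescribes $(x-y_{ee})A_e$ in terms of earlier columns. It therefore holds with probability at most $q^{-r(x)m}$. Revealing rows in reverse order gives the bound $q^{-r(y)n}$. Thus
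\[\Pr[xA=Ay]\leq q^{-(r(x)+r(y))N/6}.\]
Put $\eta=\sum_{r\geq1}(q^2N^{2d}q^{-N/6})^r=e^{-\Omega(N)}$. The pairs $(x,y)$ that are not both scalar contribute at most $q^2((1+\eta)^2-1)$ to $\mathbb E|\End A|$. Pairs of distinct scalars contribute at most $q^{2-nm}$, and pairs of equal scalars contribute $q$.
\end{proof}

\subsection{Counting patterns}\label{sec:count}

Put
\[T_n=q^{nm}w_nw_m(q-1)^{-N},\qquad T=\sum_{n=0}^NT_n .\]
A brick has a stabilizer of order $q-1$. So for fixed $n$ and $\lambda$, the number of brick patterns with a given property is
\begin{equation}\label{eq:orbits}
(q-1)\,T_n\Pr[A\in\cA_\tau,\ A\text{ is a brick, and its pattern has the property}].
\end{equation}

\begin{definition}
A type is \emph{flat} if $|n-m|\leq\delta$, if $|\lambda|\leq\delta/(2d)$, and if each generator (respectively, relation) is comparable to fewer than $\delta/2$ other generators (respectively, relations).
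\end{definition}

\begin{proposition}\label{prop:count}
\begin{enumerate}[label=(\roman*)]
\item There are $\Theta(T)$ patterns, and all but $o(T)$ of them are bricks.
\item Suppose that for each flat type some matrices in $k^{n\times m}$ are declared good, and that a uniform matrix is good with probability $1-o(1)$, uniformly in the type. Then all but $o(T)$ patterns are bricks of flat type that contain a good matrix.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $z=|n-m|$. Comparing $T_n$ with $T_{\lceil N/2\rceil}$ by \eqref{eq:delete} gives $T_n\leq Tq^{(1-z^2)/4}N^{dz/2}$. Hence
\begin{equation}\label{eq:balanced}
\sum_{n:\,z>\delta}T_n=o(T).
\end{equation}

We first count patterns that are not bricks. There are $e^{O(N\log N)}$ types, and $T\geq q^{N^2/4-O(N)}$. A type with $z^2/4+|\lambda|>N^{3/2}$ has $|\cA_\tau|\leq q^{N^2/4-N^{3/2}}$. These types therefore contribute $o(T)$ patterns in all.

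For the other types, $n,m\geq N/3$, and by \eqref{eq:partitions} there are $e^{O(N^{3/4})}$ choices of $(n,\lambda)$. A stabilizer has at most $|\End A|$ elements, and $|\End A|\leq2(|\End A|-q)$ when $A$ is not a brick. By orbit counting and Lemma~\ref{lem:random}(ii), each choice of $(n,\lambda)$ contributes at most $2T_ne^{-\Omega(N)}$ non-brick patterns. The total is $o(T)$.

The probability in \eqref{eq:orbits} is at most $q^{-|\lambda|}$, so there are $O(T)$ brick patterns by \eqref{eq:partitions}. Taking $|\lambda|=0$ and using \eqref{eq:balanced} and Lemma~\ref{lem:random}(ii) gives at least $(1-o(1))T$. This proves (i).

For (ii), the brick patterns with $z>\delta$ or $|\lambda|>\delta/(2d)$ number $o(T)$, by \eqref{eq:partitions}, \eqref{eq:orbits} and \eqref{eq:balanced}. For the remaining $(n,\lambda)$, Lemma~\ref{lem:random}(i) and the hypothesis give a uniform bound $\epsilon_N\to0$ on the probability that the type is not flat or that $A$ is not good. The remaining exceptional brick patterns thus number at most
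\[(q-1)\,T\sum_\lambda\min(\epsilon_N,q^{-|\lambda|}),\]
which is $o(T)$ by dominated convergence.
\end{proof}

\subsection{From patterns to modules}\label{sec:placed}

A \emph{placement} of a type assigns to its elements, for each $t$, coordinates in $\{1,\dots,L\}$ that increase strictly along order $t$. It is \emph{spaced} if $1$ and $L$ are not used and no two coordinates on the same axis are consecutive. A placed pattern is a presentation up to isomorphism, and so defines a module.

\begin{lemma}\label{lem:place}
Let $\cS$ be a set of brick patterns, and let $L/N^2\to\infty$. The spaced placements of members of $\cS$ define pairwise non-isomorphic modules of size $N$, each with endomorphism ring $k$. Their proportion in $\cM(N,L)$ is at least $(1-o(1))$ times the proportion of $\cS$ among all patterns.
\end{lemma}

\begin{proof}
A brick presentation is indecomposable, and hence minimal since $N\geq3$. The first assertion follows from the uniqueness of minimal presentations and the lifting of endomorphisms.

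Every module of size $N$ arises from a pattern with \emph{weakly} increasing coordinates. To see this, order a minimal presentation by each coordinate, and break ties with generators first. So each pattern accounts for at most $\binom{L+N-1}{N}^d$ modules, while each member of $\cS$ gives $\binom{L-N-1}{N}^d$. The ratio of these numbers tends to $1$.
\end{proof}

We can now describe the decomposition of a typical module.

\begin{theorem}[Typical modules are indecomposable]\label{thm:brick}
Almost every module $M$ satisfies $\End M=k$ and is not an interval module.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:count} and Lemma~\ref{lem:place}, almost every module comes from a brick pattern of flat type. An interval module has pointwise dimension at most one. For a flat type, the dimension at the join of the generators is at least $n-|\lambda|>1$.
\end{proof}

\section{Reconstruction from ranks}\label{sec:reconstruction}

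We view a module as an arrangement of subspaces in one vector space. Section~\ref{sec:measure} shows that the invariants record the dimensions of many sums of these subspaces. Section~\ref{sec:good} shows that, in certain quotients of logarithmic dimension, these sums include every subspace of codimension one or two. Projective geometry then reconstructs each such quotient (Section~\ref{sec:local}), and Section~\ref{sec:global} glues the reconstructions together.

\begin{framed}
\begin{convention}
Fix a flat type with a spaced placement, and identify generators and relations with their points in $P$. Let $\cG(p)$ and $\cR(p)$ be the sets of generators and of relations that are $\leq p$. Let $V=k^n$ have the generators as its basis. For a matrix $A$ and $B\subseteq P$, put
\[V_p=\langle\cG(p)\rangle,\qquad W_p=\langle A_e:e\in\cR(p)\rangle,\qquad W_B=\sum_{b\in B}W_b .\]
When $A\in\cA_\tau$, the module $M$ that it presents is $p\mapsto V_p/W_p$. Let $\Gamma^t_i$ be the set of the first $i$ generators in order $t$, and let $F^t_i=\langle\Gamma^t_i\rangle$.
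\end{convention}
\end{framed}

Let $c$ be the join of the generators. Call a relation $e$ \emph{early} if $e\not\geq c$. Any other relation exceeds $c$ strictly in every coordinate. Since $|\lambda|\leq\delta/(2d)$, there are at most $\delta/2$ early relations, and each relation lies above all but at most $\delta/2$ generators. Flatness also gives the following.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} No relation is $\leq c$. Such a relation would lie below all relations that are not early.
\item\label{P2} For every relation $e$, we have $|\cR(e\vee c)|\leq\delta$. If $e$ is early, then every member of $\cR(e\vee c)$ is early. Indeed, a relation $\leq e\vee c$ that is not early is $\leq e$.
\item\label{P3} We have $\bigcap_t\Gamma^t_R=\emptyset$. A member would lie below all but at most $dR$ generators.
\end{enumerate}

\subsection{What the invariants measure}\label{sec:measure}

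\begin{definition}
A \emph{$t$-staircase} is a possibly empty set of points $b^1,\dots,b^r$, each exceeding $c$ strictly in every coordinate, such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item their $t$-th coordinates increase strictly and are $t$-th coordinates of relations;
\item for some $t'\neq t$, their $t'$-th coordinates decrease strictly;
\item $b^h\leq b^{h-1}\vee b^{h+1}$ for $1<h<r$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:measure}
Let $A\in\cA_\tau$ and $s\geq d$. Let $\tM$ be any module such that either
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\rk^{s+2}(\tM)=\rk^{s+2}(M)$, or
\item $d=2$ and $\chi^\Int(\tM)=\chi^\Int(M)$.
\end{enumerate}
Then there are an $n$-dimensional space $\tV$, complete flags $\tF^1,\dots,\tF^d$ in it, and increasing families of subspaces $\tW_p\subseteq\tV_p$, of the same dimensions as $W_p$ and $V_p$, such that $\tM\cong\tV_\bullet/\tW_\bullet$ and the following hold.
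\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If $i_t$ generators have $t$-th coordinate at most $p_t$, then $\tV_p=\bigcap_t\tF^t_{i_t}$.
\item\label{D2} If $a\leq c$ agrees with $c$ in some coordinate, $B\subseteq a^\uparrow$ and $|B|\leq s$, then
\[\dim(\tV_a\cap\tW_B)=\dim(V_a\cap W_B).\]
In particular, $\dim(\tF^t_i+\tW_B)=\dim(F^t_i+W_B)$ when $B\subseteq c^\uparrow$ and $|B|\leq s$.
\item\label{D3} If $B$ is a $t$-staircase, $|B|\leq s$ and $u\neq t$, then
\[\dim(\tF^t_i+\tF^u_j+\tW_B)=\dim(F^t_i+F^u_j+W_B).\]
\item\label{D4} If $b\geq c$, then $\tW_b=\sum_{e\in\cR(b)}\tW_{e\vee c}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $\tM$ and $M$ have the same rank invariant. In case (b) this follows from \ref{F2}, since $\Hom(k_{p^\uparrow},\tM)=\tM(p)$ and $\Hom(k_{p^\uparrow\setminus p'^\uparrow},\tM)=\ker\tM(p\to p')$ for $p<p'$.

By \ref{P1}, the map $M(p\wedge c)\to M(c)$ is injective and $M(p\wedge c)\to M(p)$ is surjective. The same is therefore true of $\tM$. Put $\tV=\tM(c)$, let $\tV_p$ be the image of $\tM(p\wedge c)$, and let $\tW_p$ be the kernel of the resulting surjection $\tV_p\to\tM(p)$. These spaces have the stated dimensions, and $\tV_p=\tV_{p\wedge c}$. The spaces $\tV_{c[t\leftarrow x]}$ form a complete flag $\tF^t$.

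For points $a^0<b^1>a^1<\dots<b^r>a^r$ and a module $X$, define
\[\partial_X:\bigoplus_{h=0}^rX(a^h)\to\bigoplus_{h=1}^rX(b^h),\qquad(v^h)_h\mapsto(v^h-v^{h-1})_h .\]
Statement \ref{D3} is trivial if $i=n$ or $j=n$. Otherwise, we let $x<c_t$ be the $t$-th coordinate of the last member of $\Gamma^t_i$, with $x=1$ if $i=0$. We define $y<c_u$ from $\Gamma^u_j$ in the same way. Given $b^1,\dots,b^r$, we always take
\begin{equation}\label{eq:fence}
a^0=b^1[t\leftarrow x],\qquad a^h=b^h\wedge b^{h+1}\quad(0<h<r),\qquad a^r=b^r[u\leftarrow y].
\end{equation}

\emph{Case (a).} For \ref{D1}, we may assume $p\leq c$. The rank of $\tM$ over $\bigcup_t[c[t\leftarrow p_t],c]$ is $\dim\bigcap_t\tF^t_{i_t}$, and the rank of $M$ there is $\dim V_p=\dim\tV_p$. As $\tV_p$ is contained in this intersection, they are equal.

For \ref{D2}, take $I=\bigcup_{b\in B\cup\{c\}}[a,b]$. The limit of $\tM|_I$ is $\tV_a$. The interval $I$ contains $c$ and is closed under $p\mapsto p\wedge c$, so the colimit of $\tV_\bullet|_I$ is $\tV$. Hence the colimit of $\tM|_I$ is $\tV/\tW_B$, and the rank over $I$ is $\dim\tV_a-\dim(\tV_a\cap\tW_B)$. The same computation applies to $M$. The last assertion of \ref{D2} follows by taking $a=c$ and $a=c[t\leftarrow x]$.

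For \ref{D3}, if $B$ is empty, take $r=1$ and $b^1=c$. Otherwise list $B$ as $b^1,\dots,b^{r-1}$ and append $b^r=b^{r-1}+1_t-1_{t'}$. The placement is spaced, so $W_{b^r}=W_{b^{r-1}-1_{t'}}$. The same equality holds for $\tW$ by dimension. Appending this point thus changes neither $W_B$ nor $\tW_B$. It ensures that $b^r_u\leq b^{r-1}_u$, and it preserves the inequalities $b^h\leq b^{h-1}\vee b^{h+1}$.

The points \eqref{eq:fence} now satisfy $a^{h-1}\vee a^h=b^h$ for all $h$. For $1<h<r$ this is distributivity. For $h=1$ and $h=r$ it follows by examining coordinates $t$ and $u$, respectively. Coordinates $t$ and $t'$ show that $a^h\leq b^{h'}$ only if $h'\in\{h,h+1\}$. So these points form a fence.

Let $I$ be the convex hull of a connected subfence $\Phi$. Because the $b^h$ are joins of their neighbors and the inner $a^h$ are meets of theirs, each point of $I\setminus\Phi$ lies above exactly one point of $\Phi$ and below exactly one. The inclusion $\Phi\subseteq I$ is therefore initial and final, and ranks over $\Phi$ equal ranks over $I$. The interval $I$ has at most $s+2$ minimal and $s+2$ maximal elements. By \ref{F3}, the restrictions of $M$ and $\tM$ to the fence are isomorphic. Finally, all its points other than $a^0$ and $a^r$ are $\geq c$, so
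\begin{equation}\label{eq:coker}
\coker\partial_{\tM}\cong\tV/(\tF^t_i+\tF^u_j+\tW_B),
\end{equation}
and likewise for $M$. This proves \ref{D3}.

\emph{Case (b).} Let $a^0,\dots,a^r$ be an antichain in the plane, sorted by the first coordinate, and put $b^h=a^{h-1}\vee a^h$. The module of the interval $I=\bigcup_h(a^h)^\uparrow$ has generators $a^h$ and relations $b^h$, so $\Hom(k_I,X)=\ker\partial_X$. By \ref{F2}, the maps $\partial_M$ and $\partial_{\tM}$ have kernels of equal dimension, and hence cokernels of equal dimension.

Take $t=1$ and $u=2$. For $r=1$ and $b^1=c$, the kernel is $\tF^1_i\cap\tF^2_j$, which proves \ref{D1}. Two flags have a common adapted basis, so $\tV_\bullet$ is a direct sum of modules $k_{g^\uparrow}$ with $g\leq c$.

Now let $B\subseteq P$ be arbitrary. Discard the points $b$ with $b_1\leq x$ or $b_2\leq y$; their subspaces already lie in one of the two flag members. Let $b^1,\dots,b^r$ be the maximal elements of $B\cup\{c\}$, sorted by the first coordinate. For $g\leq c$, the indices $h$ with $g\leq b^h$ form a nonempty run. Thus the cokernel of $\partial$ on $k_{g^\uparrow}$ is $k$ if $g_1>x$ and $g_2>y$, and is zero otherwise. Summing components therefore identifies $\coker\partial_{\tV_\bullet}$ with $\tV/(\tF^1_i+\tF^2_j)$. Right exactness gives \eqref{eq:coker}. So the equality in \ref{D3} holds for every $B$. It implies \ref{D2}, since for $d=2$ the space $V_a$ in \ref{D2} is a member of one of the flags.

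\emph{Proof of \ref{D4}.} Use induction on $b$. The claim is clear if $b=c$ or $b=e\vee c$ for a relation $e$. Otherwise, let $B$ consist of the points $b-1_t$ that are $\geq c$. Then $W_b=W_B$. By \ref{D2}, the inclusion $\tW_B\subseteq\tW_b$ is an equality, and induction applies.
\end{proof}

\subsection{Probes and good matrices}\label{sec:good}

Put
\[\varepsilon=\frac1{3d\,2^{d-1}},\qquad\ell=\Big\lceil\frac\varepsilon4\log_qN\Big\rceil,\qquad K_0=\Big\lceil\frac{300d}{\varepsilon}\Big\rceil .\]
Then $K_0\ell\geq6\delta$ and $q^{2\ell}\leq q^2N^{\varepsilon/2}$.

A \emph{$t$-base} $E$ is either the empty set or the set of the first $h$ relations in order $t$, where $\delta\leq h\leq m-R/2$. If $E$ is empty, put $B_E=\emptyset$. Otherwise, let $B_E$ consist of the point $(L,\dots,L)[t\leftarrow e_t]$, where $e$ is the last member of $E$. In both cases $W_{B_E}$ is spanned by the columns indexed by $E$.

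\begin{lemma}\label{lem:probes}
For each $t$-base $E$ there are $\lceil N^\varepsilon\rceil$ points $b$, called its \emph{probes}, with the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The sets $\cR(b)\setminus E$ are pairwise disjoint, have $\ell$ elements, and contain no early relation.
\item The union of $B_E$ with any set of probes is a $t$-staircase.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a set $\cR(b)\setminus E$ a \emph{block} if it has $\ell$ elements, none of them early. Take a maximal family of disjoint blocks. Let $S$ consist of their elements and the early relations outside $E$, and put $D=\{b\in P:\cR(b)\cap S=\emptyset\}$.

Every $b\in D$ has $|\cR(b)\setminus E|<\ell$. Otherwise, lowering the first coordinate of $b$ removes relations one at a time and produces a further block. The $u$-th coordinate of a maximal element of $D$ is either $L$ or $e_u-1$ for some $e\in S$. So $D$ has at most $(|S|+1)^d$ maximal elements. Each relation outside $E$ lies in $D$ or above a member of $S$. Hence
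\[R/2\leq\ell(|S|+1)^d+\delta|S| .\]
It follows that the family has at least $N^{1/(3d)}$ blocks.

Represent each block by its join $b$; then $\cR(b)\setminus E$ is still that block. These joins are pairwise incomparable and have distinct coordinates on every axis. Sort them by coordinate $t$. A sequence of $j$ distinct numbers has a monotone subsequence of length at least $\sqrt j$ \cite{ES}. Applying this $d-1$ times leaves $\lceil N^\varepsilon\rceil$ joins that are monotone in every coordinate. Since they are incomparable, some coordinate decreases. Each subsequence is therefore a $t$-staircase. It remains one when the point of $B_E$ is put first, because that point has a smaller $t$-th coordinate, larger than $c_t$, and all its other coordinates equal $L$.
\end{proof}

Fix probes for each $t$ and each $t$-base. They do not depend on $A$. Call a set of generators \emph{admissible} if it has the form $\Gamma=\cG(a)\cup\cG(a')$ and $|\Gamma|\geq R$. There are at most $(N+1)^{2d}$ admissible sets. Let $E(t,\Gamma)$ consist of the first $n-|\Gamma|-4\delta$ relations in order $t$ if this number is at least $\delta$, and let it be empty otherwise. This is a $t$-base. Put
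\[Z(t,\Gamma)=\langle\Gamma\rangle+W_{B_{E(t,\Gamma)}} .\]

\begin{definition}
The matrix $A$ is \emph{good} if the following hold for every $t$, every admissible $\Gamma$ and every relation $e$.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} If $|\Gamma|\leq n-4\delta$, then for any generators $g,g'$, the basis vectors in $\Gamma\cup\{g,g'\}$ and the columns indexed by $E(t,\Gamma)\cup\cR(e\vee c)$ are together linearly independent.
\item\label{G2} Every subspace $H\supseteq Z(t,\Gamma)$ of codimension $1$ or $2$ in $V$ equals $Z(t,\Gamma)+W_B$, for some set $B$ of at most $K_0$ probes of $E(t,\Gamma)$.
\item\label{G3} The basis vectors in $\bigcup_u\Gamma^u_R$ and the columns indexed by $\cR(e\vee c)\cup\bigcup_b\cR(b)$ are together linearly independent, where $b$ ranges over the probes of the empty $t$-base.
\end{enumerate}
\end{definition}

These conditions depend only on the type and on $A$, provided that we choose the same blocks for all spaced placements. We do so.

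\begin{lemma}\label{lem:good}
A uniform matrix in $k^{n\times m}$ is good with probability $1-o(1)$, uniformly over flat types.
\end{lemma}

\begin{proof}
A family of at most $n-j$ vectors, consisting of distinct basis vectors and independent uniform vectors, is dependent with probability at most $q^{-j}$. By \ref{P2}, the families in \ref{G1} have at most $n-3\delta+2$ members. Those in \ref{G3} have $O(\sqrt N)$ members. There are $O(N^{2d+3})$ families, so a union bound proves \ref{G1} and \ref{G3}.

For \ref{G2}, fix $t$ and $\Gamma$, and condition on the columns indexed by $E=E(t,\Gamma)$. This fixes $Z=Z(t,\Gamma)$. Outside the event already excluded, $\dim V/Z\leq5\delta$. There are then at most $2q^{10\delta}=N^{O(1)}$ choices of $H$. Fix one.

The blocks of the probes index disjoint sets of independent uniform columns. All $\ell$ columns of a block lie in $H$ with probability at least $q^{-2\ell}$. Split the probes into batches of size $q^{2\ell}$. With probability at least $1/2$, a batch has a block whose columns lie in $H$, and the columns of its first such block are then independent and uniform in $H$. Moreover, $K_0\ell\geq6\delta$ uniform vectors span $H/Z$ with probability at least $1/2$.

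A group of $K_0$ batches therefore supplies the required set $B$ with probability at least $2^{-K_0-1}$. There are $\Omega(N^{\varepsilon/2})$ independent groups. They all fail with probability $\exp(-\Omega(N^{\varepsilon/2}))$, and a union bound over $t$, $\Gamma$ and $H$ completes the proof.
\end{proof}

\subsection{Local reconstruction}\label{sec:local}

We use the fundamental theorem of projective geometry \cite[Theorem 2.26]{Artin}: a collineation between the projective spaces of two vector spaces of the same dimension at least $3$ is induced by a semilinear isomorphism.

\begin{lemma}\label{lem:local}
Let $Q$ be a $k$-vector space of finite dimension at least $3$, with subspaces $(S_x)_{x\in X}$, and let $X_0\subseteq X$. Suppose that every subspace of codimension $1$ or $2$ is a sum of at most $K_0$ of the $S_x$ with $x\in X_0$.
\begin{enumerate}[label=(\roman*)]
\item A semilinear automorphism of $Q$ that preserves $S_x$ for all $x\in X_0$ is a scalar.
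\item Let $\tQ$ be a $k$-vector space of the same dimension, with subspaces $(\tS_x)_{x\in X}$. Suppose that
\[\dim\sum_{x\in Y}\tS_x=\dim\sum_{x\in Y}S_x\]
whenever $Y$ consists of at most $2K_0$ elements of $X_0$ and at most one further element. Then some semilinear isomorphism $\tQ\to Q$ maps $\tS_x$ onto $S_x$ for every $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The automorphism preserves every hyperplane, and hence every line. An additive bijection that preserves every line in dimension at least $2$ is a scalar.

(ii) Express each $H\subseteq Q$ of codimension $1$ or $2$ as a sum as in the hypothesis, and let $\tH$ be the corresponding sum in $\tQ$. Then $\dim\tH=\dim H$. Since $H_1\subseteq H_2$ means $\dim(H_1+H_2)=\dim H_2$, it is equivalent to $\tH_1\subseteq\tH_2$. Thus $H\mapsto\tH$ is injective. As $k$ is finite, it is a bijection in each of the two codimensions. It is therefore a collineation of the dual projective spaces, and some semilinear isomorphism $\tQ\to Q$ maps each $\tH$ onto $H$.

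The same dimension test shows that $S_x\subseteq H$ if and only if $\tS_x\subseteq\tH$. Every subspace is the intersection of the hyperplanes containing it, so $\tS_x$ is mapped onto $S_x$.
\end{proof}

\subsection{Global reconstruction}\label{sec:global}

\begin{proposition}\label{prop:global}
Let $A\in\cA_\tau$ be good, and let $\tM$ satisfy (a) or (b) of Proposition~\ref{prop:measure} with $s=2K_0+d$. Then $\tM$ is isomorphic to a twist of $M$.
\end{proposition}

\begin{proof}
The \emph{test subspaces} are the $F^t_i$ and the $W_b$ with $b\geq c$. For a specified sum $Z$ of test subspaces, let $\tZ$ be the corresponding sum in $\tV$. A \emph{matching over $Z$} is a semilinear isomorphism $\tV/\tZ\to V/Z$ that maps the image of $\tS$ onto the image of $S$, for every test subspace $S$. It induces a matching over any larger sum obtained by adding test subspaces to $Z$.

\medskip\noindent\emph{Step 1: there is a matching over $Z(t,\Gamma^t_i)$ for $R\leq i\leq n-4\delta$.}
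The quotient has dimension at least $4\delta$. Apply Lemma~\ref{lem:local}(ii) to the images of the test subspaces, with $X_0$ the set of probes of $E(t,\Gamma^t_i)$. The spanning hypothesis is \ref{G2}. The dimension hypothesis follows from \ref{D2} when the further subspace is some $W_b$ or $F^t_j$. When it is $F^u_j$ with $u\neq t$, the hypothesis follows from \ref{D3} and Lemma~\ref{lem:probes}(ii).

\medskip\noindent\emph{Step 2: for each $t$ there is a matching over $F^t_R$.}
Write $F_i=F^t_i$. We construct a matching over $F_i$ by descending induction on $i$. For $i=n-4\delta$, we have $Z(t,\Gamma^t_i)=F_i$, and Step 1 applies.

Let $R<i\leq n-4\delta$, and let $\psi$ be a matching over $F_i$. Let $f$ be the $i$-th generator in order $t$. Put $Z=Z(t,\Gamma^t_{i-1})$, and let $\psi'$ be a matching over $Z$. Both maps induce matchings over $Z+F_i$. By \ref{G2} and Lemma~\ref{lem:local}(i), these differ by a scalar. Rescale $\psi'$ so that they agree.

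By \ref{G1}, we have $f\notin Z$, so $F_i\cap Z=F_{i-1}$. Thus $V/F_{i-1}$ is the fiber product of $V/F_i$ and $V/Z$ over $V/(Z+F_i)$. The maps $\psi$ and $\psi'$ therefore lift to one semilinear map
\[\varphi:\tV/\tF_{i-1}\to V/F_{i-1}.\]
By \ref{D2}, we also have $\tF_i\cap\tZ=\tF_{i-1}$. Hence $\varphi$ is injective, and so bijective.

We check that $\varphi$ is a matching, suppressing the passage to quotients in the notation. For a test subspace $S$, the spaces $\tS+\tF_{i-1}$ and $S+F_{i-1}$ have equal dimension by \ref{D2} and \ref{D3}. It suffices to show $\varphi(\tS)\subseteq S+F_{i-1}$. Since $\varphi$ lifts $\psi$, we know that $\varphi(\tS)\subseteq S+F_i$. So we are done if $f\in S+F_{i-1}$. We are also done if we find a subspace $H$ with
\begin{equation}\label{eq:pin}
S+F_{i-1}\subseteq H,\qquad f\notin H,\qquad\varphi(\tS)\subseteq H,
\end{equation}
because then $H\cap(S+F_i)=S+F_{i-1}$.

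The case $S=F^t_j$ is immediate. For $S=W_{e\vee c}$, take $H=S+Z$. This avoids $f$ by \ref{G1}, and contains $\varphi(\tS)$ because $\varphi$ lifts $\psi'$. By \ref{D4}, all $W_b$ with $b\geq c$ are now matched.

For $S=F^u_j$ with $u\neq t$, use induction on $j$; the case $j=0$ is trivial. We may assume $f\notin\Gamma^u_j$. Put $\Gamma=\Gamma^t_{i-1}\cup\Gamma^u_{j-1}$. Then $f\notin Z(t,\Gamma)+S$. This is clear if $E(t,\Gamma)$ is empty, and follows from \ref{G1} otherwise. Choose a hyperplane $H\supseteq Z(t,\Gamma)+S$ that avoids $f$. By \ref{G2},
\[H=F^t_{i-1}+F^u_{j-1}+W_B\]
for a $t$-staircase $B$ with $|B|\leq K_0+1$. Every summand has already been matched, so $\varphi(\tH)=H$. By \ref{D3},
\[\dim(\tH+\tS)=\dim(H+S)=\dim H=\dim\tH .\]
Hence $\tS\subseteq\tH$, and \eqref{eq:pin} holds.

\medskip\noindent\emph{Step 3: for $u\neq t$, any two matchings over $F^t_R+F^u_R$ differ by a scalar.}
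Let $\theta$ be a semilinear automorphism of $V/(F^t_R+F^u_R)$ that preserves the images of all test subspaces. We show that $\theta$ is a scalar. For $i\geq R$, put $\Gamma_i=\Gamma^t_i\cup\Gamma^u_R$ and $Y_i=\langle\Gamma_i\rangle$. Choose $i_0$ with $|\Gamma_{i_0}|=n-4\delta$, so that $Y_{i_0}=Z(t,\Gamma_{i_0})$. By \ref{G2} and Lemma~\ref{lem:local}(i), $\theta$ induces a scalar on $V/Y_{i_0}$. Rescale so that this scalar is $1$.

Suppose that $\theta$ induces the identity on $V/Y_i$, where $R<i\leq i_0$. Put $Z=Z(t,\Gamma_{i-1})$. As before, $\theta$ induces a scalar on $V/Z$. This scalar is $1$, because $V/(Z+Y_i)\neq0$. By \ref{G1}, we have $Y_i\cap Z=Y_{i-1}$, so $\theta$ induces the identity on $V/Y_{i-1}$. Descending to $i=R$ proves the claim.

\medskip\noindent\emph{Step 4: there is a matching over $0$.}
Let $\varphi_t$ be a matching over $F^t_R$. By Step 3, we can rescale the $\varphi_t$ so that they induce the same map onto the nonzero space $V/\sum_tF^t_R$. By Step 3 again, $\varphi_t$ and $\varphi_u$ then induce the same matching over $F^t_R+F^u_R$.

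For $v\in\tV$, the class $\varphi_t(v)$ specifies a coefficient for each generator outside $\Gamma^t_R$. These coefficients agree for different $t$, and by \ref{P3} every generator receives one. This defines a semilinear map $\varphi:\tV\to V$ that lifts every $\varphi_t$. Its kernel lies in $\bigcap_t\tF^t_R$, which is zero by \ref{D1} and \ref{P3}. So $\varphi$ is an isomorphism.

If $S$ is a member of a flag or $S=W_{e\vee c}$, then
\[\varphi(\tS)\subseteq\bigcap_t(S+F^t_R)=S .\]
The equality follows from \ref{P3}, together with \ref{G3} in the second case. Comparing dimensions gives $\varphi(\tS)=S$. By \ref{D1} and \ref{D4}, we conclude that $\varphi(\tV_p)=V_p$ for all $p$, and that $\varphi(\tW_b)=W_b$ for all $b\geq c$.

\medskip\noindent\emph{Step 5: $\varphi(\tW_e)=W_e$ for every early relation $e$.}
Choose $t$ with $e_t<c_t$. At least $n-\delta/2$ generators lie below $e\wedge c$. Lower the $t$-th coordinate of this point to obtain $a$ with $|\cG(a)|=n-4\delta$. Then $V_a=Z(t,\cG(a))$, and by \ref{P1} the point $a$ agrees with $c$ in some coordinate.

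Let $H\supseteq V_a+W_e$ be a hyperplane. By \ref{G2}, we have $H=V_a+W_B$ for a set $B$ of at most $K_0$ probes of the empty $t$-base. No early relation lies below a member of $B$. Hence $W_B\cap W_{e\vee c}=0$ by \ref{P2} and \ref{G3}. Step 4 gives $\tW_B\cap\tW_{e\vee c}=0$ as well, so
\[\dim(\tW_B+\tW_e)=\dim(W_B+W_e).\]
Applying \ref{D2} to $B\cup\{e\}$ now gives
\[\dim(\tV_a+\tW_B+\tW_e)=\dim(V_a+W_B+W_e)=\dim H .\]
Since $\varphi(\tV_a+\tW_B)=H$, it follows that $\varphi(\tW_e)\subseteq H$. Intersecting over all such $H$ yields
\[\varphi(\tW_e)\subseteq(V_a+W_e)\cap W_{e\vee c}=W_e,\]
where the equality uses $V_a\cap W_{e\vee c}=0$ from \ref{G1}. The dimensions agree, so $\varphi(\tW_e)=W_e$.

\medskip
For every $p$, we now have $\varphi(\tW_p)\supseteq\sum_{e\in\cR(p)}W_e=W_p$, with equality by dimension. Thus $\varphi$ induces a natural semilinear bijection $\tM\to M$.
\end{proof}

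\begin{theorem}[Almost every module is determined by its ranks]\label{thm:main}
For each $d\geq2$ there is a constant $K=K(d)$ such that, over every finite field, the following hold for almost every module $M$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The invariant $\rk^K$ determines $M$.
\item The generalized persistence diagram $\dgm^\Int$ determines $M$.
\item If $d=2$, the interval Euler characteristic $\chi^\Int$ determines $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $K=2K_0+d+2$. By Lemma~\ref{lem:good}, Proposition~\ref{prop:count} and Lemma~\ref{lem:place}, almost every module is presented by a good matrix of flat type with a spaced placement. Proposition~\ref{prop:global} gives (i) and (iii). Statement (ii) follows from (i) and \ref{F1}.
\end{proof}

\section{Applications}\label{sec:applications}

We first compare the barcoding invariants of \cite{EK}. We then consider how many ranks are needed.

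\subsection{Comparison of barcoding invariants}

The invariants $\dgm^\Int$, $\chi^\Int$, $\beta_0^\Int$ and $\pi^\Int$ are pairwise incomparable on two-dimensional grids of size at least $2\times3$ \cite[Section 4.1]{EK}. Counting divides them into two classes.

\begin{theorem}[Typical power of barcoding invariants]\label{thm:ranking}
Let $N\to\infty$ and $L/N^2\to\infty$. The proportion of $\cM(N,L)$ determined by an interval-barcoding invariant $f$ tends to
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $1$, if $f=\dgm^\Int$, or if $d=2$ and $f=\chi^\Int$;
\item $0$, if $f$ assigns nonnegative multiplicities to every module. This includes $\beta_0^\Int$ and $\pi^\Int$.
\end{enumerate}
Moreover, $\pi^\Int(M)=0$ for almost every $M$.
\end{theorem}

\begin{proof}
Part (i) is Theorem~\ref{thm:main}. In (ii), $f(M)$ is the list of summands of an interval decomposable module $J$, and $f(J)=f(M)$. By Theorem~\ref{thm:brick}, almost every $M$ is indecomposable and is not an interval module. Then $J$ is not a twist of $M$, and $\pi^\Int(M)=0$.
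\end{proof}

\begin{remark}
This is consistent with the transfer isomorphism of \cite{EK}. For a typical $M$, the class $[M]$ lies in the kernel of $\pi^\Int$. It is transferred to $[M]-\dgm^\Int(M)$, which lies in the kernel of $\dgm^\Int$. The new class is the difference of two decomposable or interval modules, and such modules are atypical. The transfer matches failures one for one, but it does not preserve how common they are.
\end{remark}

\begin{remark}
Over a prime field, Theorem~\ref{thm:main} says that on almost all modules every isomorphism invariant, additive or not, is a function of $\dgm^\Int$. For $d=2$, the same is true with $\chi^\Int$ in place of $\dgm^\Int$.
\end{remark}

\subsection{The number of ranks needed}

The grid has exponentially many intervals in $L$. For typical modules, very few of them are needed.

\begin{corollary}\label{cor:poly}
Let $k$ be a finite prime field. There is a list of $L^{O(1)}$ intervals, depending only on $d$ and $L$, whose ranks determine almost every module up to isomorphism. These ranks can be computed from a minimal presentation in time polynomial in $N$ and $L$.
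\end{corollary}

\begin{proof}
An interval is determined by its minimal and maximal elements, so $\rk^K$ has at most $(L^d+1)^{2K}$ entries. Each is computed by linear algebra on a diagram of at most $L^d$ spaces of dimension at most $N$. Apply Theorem~\ref{thm:main}(i).
\end{proof}

One cannot take $K=1$.

\begin{proposition}\label{prop:rank}
Let $d=2$, and let $N\to\infty$ and $L/N^2\to\infty$. A proportion of $\cM(N,L)$ bounded away from zero consists of modules whose rank invariant is shared by at least $4^N$ isomorphism classes.
\end{proposition}

\begin{proof}
For $d=2$, encoding permutations by their inversion tables gives
\[w_n=\prod_{j=1}^n\big(1+q^{-1}+\dots+q^{-(j-1)}\big),\qquad\mathbb E\,\cp(\omega)\leq n .\]
It also shows that at most $\binom{3n}{n}\leq8^n$ permutations have $\cp(\omega)\leq2n$. The product formula gives $T_n=\Theta\big(q^{nm}(q/(q-1)^2)^N\big)$, and hence $T=\Theta\big(q^{N^2/4}(q/(q-1)^2)^N\big)$.

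Choose $n-m\in\{10,11\}$. Let $\cS$ consist of the brick patterns with this $n$ for which $|\lambda|=0$, $\cp(\omega)\leq2n$ and $A$ is injective. By \eqref{eq:orbits}, Markov's inequality and Lemma~\ref{lem:random}(ii), we have $|\cS|=\Theta(T)$.

Fix the sets of coordinates of a spaced placement. Let $U_p\subseteq k^m$ be spanned by the basis vectors indexed by $\cR(p)$. For a member of $\cS$,
\[\rank M(p\to p')=\dim V_p-\dim(A^{-1}V_p\cap U_{p'}).\]
The rank invariant is therefore determined by three data:
\begin{itemize}[itemsep=0pt]
\item the permutation $\omega$, with at most $8^n$ possibilities;
\item the indices at which the chains $A^{-1}F^1_i$ and $A^{-1}F^2_j$ fail to grow, with at most $N^{22}$ possibilities;
\item the isomorphism class of $k^m$ equipped with the two complete flags underlying these chains and the two flags given by the orders on relations.
\end{itemize}
Choose a basis adapted to each pair of flags. The change of basis is a pattern of size $2m$ that determines the third datum. By Proposition~\ref{prop:count}(i) and the formula for $T$, there are $O(q^{-10m}T)$ such patterns.

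The members of $\cS$ thus have $O(8^nN^{22}q^{-10m}T)=O(2^{-3N}T)$ distinct rank invariants. At most $O(2^{-N}T)$ of them lie in fibers with fewer than $4^N$ elements. Lemma~\ref{lem:place} completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

Over a finite field, the incompleteness of the generalized persistence diagram is confined, apart from twists, to a vanishing proportion of modules. The modules it determines are numerous and large. By Proposition~\ref{prop:count}, there are $q^{N^2/4+O(N\log N)}$ patterns of size $N$, and almost all of them are indecomposable.

The finiteness of the field is essential to the argument. The information is carried by linear dependencies that occur by chance among the columns of the presentation. Over an infinite field, the continuous families of \cite{CZ} cannot be separated by integer data. The constant $K$ that we obtain is large, so Corollary~\ref{cor:poly} is not yet a practical algorithm.

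The uniform distribution is also far from the distributions that arise from point clouds. A uniformly random module has a dense presentation and is indecomposable, whereas the modules of geometric data tend to have sparse presentations and many summands. Our theorems make no claim about those distributions.

\begin{question}
What is the least $K$ for which $\rk^K$ determines almost every module? Does $\chi^\Int$ determine almost every module when $d\geq3$? Does the generalized persistence diagram typically determine the modules of natural random filtered complexes?
\end{question}

\begin{thebibliography}{99}

\bibitem{AKS} \'A.~J. Alonso, M.~Kerber and P.~Skraba. Probabilistic analysis of multiparameter persistence decompositions into intervals. arXiv:2403.11939, 2024.

\bibitem{Artin} E.~Artin. \emph{Geometric Algebra}. Interscience, 1957.

\bibitem{AENY1} H.~Asashiba, E.~G. Escolar, K.~Nakashima and M.~Yoshiwaki. On approximation of 2D persistence modules by interval-decomposables. \emph{J. Comput. Algebra} 6--7, 2023.

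\bibitem{AENY2} H.~Asashiba, E.~G. Escolar, K.~Nakashima and M.~Yoshiwaki. Approximation by interval-decomposables and interval resolutions of persistence modules. \emph{J. Pure Appl. Algebra} 227, 2023.

\bibitem{BES} L.~Babai, P.~Erd\H{o}s and S.~M. Selkow. Random graph isomorphism. \emph{SIAM J. Comput.} 9:628--635, 1980.

\bibitem{BS} U.~Bauer and L.~Scoccola. Multi-parameter persistence modules are generically indecomposable. \emph{Int. Math. Res. Not.} 2025(5), rnaf034.

\bibitem{BBH} B.~Blanchette, T.~Br\"ustle and E.~J. Hanson. Homological approximations in persistence theory. \emph{Canad. J. Math.} 76, 2024.

\bibitem{BLO} M.~B. Botnan, V.~Lebovici and S.~Oudot. On rectangle-decomposable 2-parameter persistence modules. \emph{Discrete Comput. Geom.} 68, 2022.

\bibitem{BOO} M.~B. Botnan, S.~Oppermann and S.~Oudot. Signed barcodes for multi-parameter persistence via rank decompositions and rank-exact resolutions. \emph{Found. Comput. Math.} 25:1815--1874, 2025.

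\bibitem{CZ} G.~Carlsson and A.~Zomorodian. The theory of multidimensional persistence. \emph{Discrete Comput. Geom.} 42:71--93, 2009.

\bibitem{CKM} N.~Clause, W.~Kim and F.~M\'emoli. The generalized rank invariant: M\"obius invertibility, discriminating power, and connection to other invariants. arXiv:2207.11591.

\bibitem{DKM} T.~K. Dey, W.~Kim and F.~M\'emoli. Computing generalized rank invariant for 2-parameter persistence modules via zigzag persistence and its applications. \emph{Discrete Comput. Geom.} 71, 2024.

\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres. A combinatorial problem in geometry. \emph{Compositio Math.} 2:463--470, 1935.

\bibitem{EK} E.~G. Escolar and W.~Kim. Barcoding invariants and their comparison. arXiv:2412.04995.

\bibitem{Gabriel} P.~Gabriel. Unzerlegbare Darstellungen I. \emph{Manuscripta Math.} 6:71--103, 1972.

\bibitem{Higman} G.~Higman. Enumerating $p$-groups. I: Inequalities. \emph{Proc. London Math. Soc.} (3) 10:24--30, 1960.

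\bibitem{KM} W.~Kim and F.~M\'emoli. Generalized persistence diagrams for persistence modules over posets. \emph{J. Appl. Comput. Topol.} 5:533--581, 2021.

\bibitem{KMoore} W.~Kim and S.~Moore. Bigraded Betti numbers and generalized persistence diagrams. \emph{J. Appl. Comput. Topol.} 8, 2024.

\bibitem{KR} D.~J. Kleitman and B.~L. Rothschild. Asymptotic enumeration of partial orders on a finite set. \emph{Trans. Amer. Math. Soc.} 205:205--220, 1975.

\bibitem{Mallows} C.~L. Mallows. Non-null ranking models. I. \emph{Biometrika} 44:114--130, 1957.

\bibitem{Oxley} J.~Oxley. \emph{Matroid Theory}, second edition. Oxford University Press, 2011.

\end{thebibliography}

\end{document}
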